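\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{mod}

\begin{document}

\title[Regular or stochastic dynamics with a logarithmic singularity]
{Regular or stochastic dynamics for circle maps with a logarithmic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the circle maps $x\mapsto x+a+L\ln|\Phi(x)|$, which arise from
periodically forced homoclinic loops, when there is one critical point up to
symmetry. For sinusoidal $\Phi$ and every $L$ above a small explicit threshold,
we describe the dynamics for Lebesgue almost every $a$. Either almost all
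orbits converge to a sink, or they are distributed according to an absolutely
continuous invariant measure which is exponentially mixing up to a period.
Sinks occur for an open and dense set of parameters. For a set of parameters of
positive measure the invariant measure is equivalent to Lebesgue measure.
\end{abstract}
\maketitle

\section{Introduction}

Consider the maps of $S^1=\R/\mathbb Z$ given by
\[
f_a(x)=x+a+L\ln|\Phi(x)|\pmod 1,
\]
where $a$ and $L\neq0$ are real and $|\Phi|$ is periodic. Near a zero of $\Phi$
the map winds around the circle infinitely often, and between two zeros it has
a critical point. Such maps are singular limits of return maps near
periodically forced homoclinic loops of a dissipative saddle \cite{TW,WO}. There
$\Phi$ is the Melnikov function, $L$ is proportional to the forcing frequency,
and $a$ is governed by the logarithm of the forcing amplitude.

For large $|L|$, Takahasi and Wang \cite{TW} constructed a positive measure set
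of parameters $a$ with nonuniform expansion. Takahasi \cite{T} proved
exponential decay of correlations and a nondegenerate Central Limit Theorem for
these parameters. The construction needs $|L|$ large, and it discards a set of
parameters of positive measure. The natural question, an instance of the
conjecture of Palis \cite{P}, is what happens at a fixed $L$ for \emph{almost
every} $a$. We answer it for maps with one critical point up to symmetry, under
a condition on the Schwarzian derivative which can be checked by hand.

\subsection{Statements of the results}
Let $\Phi$ be real analytic with $|\Phi(x+1)|=|\Phi(x)|$. Suppose its zeros are
exactly the integers and are simple. Put $F(x)=x+L\ln|\Phi(x)|$ on $(0,1)$, and
write $S$ for the Schwarzian derivative. We assume:
\begin{itemize}
\item[(H1)] $F$ has exactly one critical point $c$, and $F''(c)\ne0$;
\item[(H2)] for some $\kappa>0$, $SF<\kappa((F')^2-1)$ on $(0,1)\setminus\{c\}$.
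\end{itemize}

\begin{prop}\label{examples}
{\rm (H1)} and {\rm (H2)} hold if $\Phi(x)=\sin\pi x$ and $|L|>1/(\pi\sqrt6)$.
They also hold for all large $|L|$ if $\Phi$ has exactly one critical point in
$(0,1)$ and it is nondegenerate.
\end{prop}

The map with $\Phi(x)=\sin2\pi x$ is a double cover of the map with
$\Phi(x)=\sin\pi x$ and parameters $2a,2L$. In that normalization it suffices
that $|L|\geq0.065$.

\begin{theorema}
Assume {\rm (H1), (H2)}. For Lebesgue almost every $a$, the map $f=f_a$
satisfies one of the following.
\begin{itemize}
\item[(I)] There is a hyperbolic attracting cycle which attracts almost every
point.
\item[(II)] Almost every orbit enters a periodic interval on which the return
map is a Collet--Eckmann unimodal map. Hence almost every point is typical for
one absolutely continuous invariant probability measure, which is exponentially
mixing up to a period.
\item[(III)] There is an ergodic invariant probability measure $\nu$ equivalent
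to Lebesgue measure on $S^1$. For H\"older $\varphi$ and bounded $\psi$,
\[
\int(\psi\circ f^n)\varphi\,d\nu-\int\psi\,d\nu\int\varphi\,d\nu
\]
tends to zero exponentially. Every nonconstant H\"older function satisfies the
Central Limit Theorem with positive variance.
\end{itemize}
\end{theorema}

Thus, outside a null set, a periodic interval is the only obstruction to the
mixing and limit theorems of \cite{T}. The second theorem shows that neither
(I) nor (III) is rare.

\begin{theoremb}
Assume {\rm (H1), (H2)}. Then {\rm (I)} holds on an open and dense set of
parameters, and {\rm (III)} holds on a set of positive Lebesgue measure.
\end{theoremb}

The dichotomy of Theorem A is due to Lyubich \cite{L2,L3} for the quadratic
family. Avila, Lyubich and de Melo \cite{ALM} extended it to nontrivial analytic
families of unimodal maps, and Avila and Moreira \cite{AM} obtained the
Collet--Eckmann condition. We use these theorems inside periodic intervals.
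They do not apply to the remaining parameters, where the map has infinitely
many branches and is not conjugate to a quadratic polynomial. Density of
hyperbolicity for transcendental circle maps is proved in \cite{RS}, but the
complex extension of $f_a$ is multivalued and lies outside that class.

We do not settle the question in full generality. The papers \cite{T,TW} allow
several independent critical points. For such maps an almost everywhere
statement runs into the multimodal Palis conjecture, which we cannot prove.
Nor do we treat the smallest values of $|L|$, or the two-dimensional return maps.

The proof goes as follows. The Schwarzian derivative of $F$ is positive near
the singularity, but (H2) makes it negative in an exponential coordinate. The
main problem is then transversality in $a$, which in \cite{TW} comes from the
size of $L$. We extend a first return map to the complex plane and add an
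artificial second parameter which moves the critical value freely. The maps
with a given combinatorics form a holomorphic graph. Analytic continuation in
$a$ shows that our family lies in none of these graphs, and so it crosses all
but countably many of them transversally. A large deviation argument, which
uses only moduli of annuli, finishes the analysis of parameters.

Several ideas are borrowed. Section 3.2 follows the parapuzzle of \cite{L2}, and
Lemma \ref{small} is from \cite{ALS}. The graphs and their tangencies are
modeled on the hybrid lamination of \cite{ALM}. Estimates which survive
quasisymmetric changes of coordinates are used as in \cite{AM}. Bad pieces are
counted as in \cite{PR}. The argument for positive variance is that of \cite{T}.

Section 2 treats the real maps, and Section 3 the complex family. In Section 4
we prove transversality and dispose of the renormalizable and non-recurrent
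parameters. Section 5 contains the large deviation argument. In Section 6 we
construct an induced Markov map and prove the theorems.

\section{Properties of the real maps}

Replacing $x$ by $-x$ if necessary, we assume $L>0$. We let $a$ range over $\R$
and regard $f=f_a$ as a map from $(0,1)$ to $[0,1)$. An orbit stops if it hits
$0$. The letters $C>0$ and $\theta\in(0,1)$ denote constants which may change
from line to line.

\subsection{Elementary facts}
We can write $F=F(c)-\zeta^2$, where $\zeta\colon(0,1)\to\R$ is an analytic
diffeomorphism. Let $G_-$ and $G_+$ be the inverses of $F$ on $(0,c]$ and
$[c,1)$. An \emph{inverse branch} of $f^n$ is a composition of $n$ maps
$y\mapsto G_\pm(y+m-a)$ with $m\in\mathbb Z$.

\begin{lemma}\label{elem}
{\rm (a)} If $\operatorname{Re}u$ is sufficiently negative, then
$G_\pm(u)=\gamma_\pm(e^{u/L})$. Here $\gamma_\pm$ are real and univalent near
$0$, with $\gamma_-(0)=0$ and $\gamma_+(0)=1$.

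\noindent{\rm (b)} There is $r_0>0$ such that, for real $u<F(c)$, the maps
$G_\pm$ are univalent on the disc about $u$ of radius $r_0\min\{1,F(c)-u\}$.

\noindent{\rm (c)} $G_\pm$ are uniformly quasisymmetric on intervals of length
at most $1$.
\end{lemma}

\begin{proof}
The function $e^{F/L}=e^{x/L}|\Phi|$ extends analytically across $0$ and $1$
with simple zeros. This gives (a). The rest follows from (a) and
$G_\pm(u)=\zeta^{-1}(\pm\sqrt{F(c)-u})$.
\end{proof}

Put $\mathcal S\phi=S\phi-\kappa((\phi')^2-1)$ and $E(x)=e^{\sqrt{2\kappa}x}$. Then
\[
\mathcal S\phi=(E')^2\cdot S(E\phi E^{-1})\circ E,\qquad
\mathcal S(\phi\circ\psi)=(\mathcal S\phi\circ\psi)(\psi')^2+\mathcal S\psi .
\]
Translations have $\mathcal S=0$. So (H2) says that all branches of all $f_a$
have negative Schwarzian derivative in the coordinate $E$.

\begin{proof}[Proof of Proposition \ref{examples}]
Let $\Phi=\sin\pi x$, $q=F'=1+\pi L\cot\pi x$ and $B=1+\pi^2L^2$. Then
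$q'=-(q^2-2q+B)/L<0$, which gives (H1). With $\kappa=1/(2L^2)$ we compute
\[
2L^2q^2\,\mathcal SF=-(3+2B)q^2+8Bq-3B^2 .
\]
The discriminant is $4B^2(7-6B)$, which is negative if $\pi^2L^2>1/6$.

In the second case (H1) is clear for large $L$. On a fixed neighborhood of the
critical point of $\Phi$ we have $SF<-1$. Elsewhere $|SF|\le C/d^2$ and
$(F')^2\ge L^2/(Cd^2)$, where $d$ is the distance to $\{0,1\}$. So (H2) holds
with $\kappa=1$.
\end{proof}

We measure the Poincar\'e metric of an interval in the coordinate $E$. The
following facts are standard \cite[Chapter IV]{MS}; the statement about the
critical point follows from Lemma \ref{elem}(c).
\begin{itemize}
\item[(P1)] Diffeomorphic inverse branches do not increase Poincar\'e lengths.
Pulling back once through $c$ turns a length $\le H$ into a length $\le H'$,
where $H'$ depends only on $H$ and tends to $0$ with $H$.
\item[(P2)] (Koebe) Let $\phi$ be a diffeomorphic inverse branch on $T$, with
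$|T|\le3$. Then $\ln|\phi'|$ is uniformly Lipschitz in the Poincar\'e metric of $T$.
\item[(P3)] If $J$ has Poincar\'e length $\le H$ in $T$, the inclusion $J\to T$
contracts Poincar\'e metrics by a factor $\theta(H)<1$.
\end{itemize}

\subsection{Pieces}
Call $a$ \emph{singular} if the orbit of $c$ hits $0$, and suppose that $a$ is
not singular. A \emph{piece of depth $n$} is a component of the set where
$x,fx,\dots,f^nx\neq0$. Let $Z_n(x)$ be the one containing $x$, and put
$P_n=Z_n(c)$.

Two pieces are nested or disjoint, and $\overline{Z_{n+1}(x)}\subset Z_n(x)$.
The endpoints of a piece of depth $n$ hit $0$ exactly at time $n$. The map
$f\colon Z_{n+1}(x)\to Z_n(fx)$ is a diffeomorphism unless $Z_{n+1}(x)=P_{n+1}$.
We call a piece of depth $n\ge1$ \emph{full} if it is the image of $(0,1)$ under
an inverse branch of $f^n$ which is a diffeomorphism on $(-1,2)$.

Let $I=P_N$. Its \emph{landing domains} are the components of the set of points
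whose orbit meets $I$, time $0$ included. The first landing maps each of them
diffeomorphically onto $I$. Its \emph{return domains} are the components of the
domain of the first return map to $I$. The one containing $c$ is \emph{central}.
We often use the following fact.
\begin{itemize}
\item[(P4)] Let $I$ be the central return domain of $T$. Then the first landing
$J\to I$ extends to a diffeomorphism $\hat J\to T$. The piece $\hat J$ lies in a
landing domain of $T$, and is disjoint from $I$ if $J\neq I$.
\end{itemize}
Indeed, a pull-back of $T$ by a positive iterate which contains $c$ lies in $I$.

\subsection{Uniform expansion outside of critical pieces}

\begin{lemma}\label{outside}
Fix $N\ge1$. In {\rm (a)} and {\rm (b)}, suppose $x,\dots,f^{n-1}x\notin P_N$.

\noindent{\rm (a)} $f^n\colon Z_{n+N}(x)\to Z_N(f^nx)$ is a diffeomorphism. It
has bounded distortion on $Z_{n+N+1}(x)$, and $|Z_{n+N+1}(x)|\le C\theta^n$.

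\noindent{\rm (b)} $|(f^n)'x|\ge C^{-1}\theta^{-n}$.

\noindent{\rm (c)} Each piece $Z$ of depth $N+1$ has bounded Poincar\'e length in
the piece of depth $N$ containing it. It contains a full piece of depth $N+2$ and
length $\ge|Z|/C$.

\noindent{\rm (d)} If $Z$ has depth $N+1$ and $h\colon Z\to\R$ is
quasisymmetric, then
\[
|h(\{x\in Z\colon x,\dots,f^{n-1}x\notin P_N\})|\le C\theta^n|h(Z)|.
\]
The constants depend on $N$, and in {\rm (d)} on the quasisymmetry constant. They
are uniform on compact sets of parameters with $f^jc\ne0$ for $j\le N+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{elem}(a), pieces of depth $1$ have bounded Poincar\'e length in
$(0,1)$. Induction and (P1) give the first claim of (c). By (P1) and (P3),
outside $P_N$ the map $f$ uniformly expands the Poincar\'e metric of the pieces of
depth $N$. With (P2) this gives (a).

For (b), pull back the $\delta$-neighborhood of $f^nx$ in $\R$ along the orbit.
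After $j$ steps it lies in $Z_{j-1}(f^{n-j}x)$, which has length $\le C\theta^j$.
For bounded $j$ it is short if $\delta$ is small. So for a suitable $\delta$ no
pull-back reaches $c$, and (P2) gives (b).

Let $Z$ have depth $N+1$. Choose $\delta$ smaller than the distance from
$\{0,1\}$ to the points $f^jc$, $j\le N+1$. Then $f^{N+1}$ maps an end of $Z$
diffeomorphically onto $(0,\delta)$ or $(1-\delta,1)$. Fix in each of these a full
piece of depth $1$ whose inverse branch maps $(-1,2)$ into it. Its pull-back to
$Z$ is full, and has definite relative length by Lemma \ref{elem}(c). This
proves (c).

Up to a countable set, the set in (d) is a union of pieces of depth $n+N+1$. By
(a) and (c), each contains an interval of definite relative length which enters
$P_N$ at time $n+N+2$. The same is true after applying $h$, and (d) follows.
\end{proof}

\begin{lemma}\label{persist}
Fix a nonsingular $a_0$ and $N\ge1$. There is $\delta>0$ with the following
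property. Let $x,\dots,f^{n-1}x\notin P_N$ be an orbit of $f=f_{a_0}$. Then for
complex $|a-a_0|<\delta$ the corresponding inverse branch $\phi_a$ is univalent
on the $\delta$-disc about $f^nx$, with $|\phi_a'|\le C\theta^n$ and
$|\partial_a\phi_a|\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{elem}, the single steps are univalent on discs of a fixed radius,
with bounded derivatives. By Lemma \ref{outside}(b), blocks of some fixed number
of steps contract by $1/4$ along the orbit. For $a$ near $a_0$, such a block maps
a small disc of fixed radius into the next one and contracts it by $1/2$. Now
compose the blocks.
\end{proof}

\subsection{Types of parameters}
A nonsingular parameter is
\begin{itemize}
\item \emph{non-recurrent} if for some $N$ the orbit of $c$ never returns to $P_N$;
\item \emph{renormalizable} if $f^qc\in\bigcap_NP_N$ for some $q\ge1$;
\item \emph{Yoccoz} otherwise.
\end{itemize}
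Its \emph{itinerary} is the sequence $(m_0,s_1,m_1,s_2,\dots)$, where
$m_j=\lfloor F(f^jc)+a\rfloor$ and $s_j=\operatorname{sign}(f^jc-c)$. By induction
on the depth, the itinerary determines which points of the critical orbit share
a piece. So it determines the type.

The \emph{principal nest} of a piece $T^0\ni c$ is the sequence in which $T^{n+1}$
is the central return domain of $T^n$. The return of $c$ to $T^n$ is
\emph{non-central} if it misses $T^{n+1}$. For a Yoccoz parameter the nest is
infinite and has infinitely many non-central returns.

\subsection{Large space}
We use Shen's theorem \cite{Sh}; see also \cite{GSS}. \emph{For a
non-renormalizable $C^3$ unimodal map with a recurrent nondegenerate critical
point, the ratios $|T^{n+2}|/|T^{n+1}|$ in the principal nest tend to $0$ along the
non-central returns $n$.} Here the nest starts from the symmetric interval
bounded by the orientation reversing fixed point.

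\begin{lemma}\label{space}
Let $a$ be Yoccoz and $\varepsilon>0$. There is a piece $T\ni c$ whose central
return domain $I$ satisfies $|I|\le\varepsilon|T|$.
\end{lemma}

\begin{proof}
\emph{Case I: the critical orbit meets infinitely many return domains of $P_1$.}
Let $U$ be a non-central one, first met at time $j$. The pull-back of $U$ along
$fc,\dots,f^jc$ avoids $c$, by minimality of $j$. We therefore get infinitely many
pieces $P_1=T_0\supsetneq T_1\supsetneq\cdots$ containing $c$, and times $t_i$, such
that $f^{t_i}\colon T_i\to P_1$ is one fold followed by a diffeomorphism.

By (P1), any piece strictly inside $T_i$ has Poincar\'e length at most some $H$
in $T_i$, independent of $i$. For $l\le i$ let $J_l$ be the landing domain of $T_l$
containing $f^{t_i}c$. Then $J_{l+1}$ has length $\le H$ in $J_l$. By (P3), $J_i$ has
exponentially small length in $P_1$.

The orbit of $T_i$ does not meet $T_i$ before time $t_i$, since it passes through
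pieces of smaller depth which avoid $c$. So the central return domain of $T_i$ is
the pull-back of $J_i$, and (P1) gives the claim.

\emph{Case II: it meets only finitely many.} Their $f$-images lie in landing domains
$W_0\ni fc,W_1,\dots,W_r$ of $P_1$. These have disjoint closures, since a common
endpoint would be mapped first to $c$ and later to $0$.

We copy these branches into a unimodal map. Take a non-renormalizable quadratic
polynomial $h_0$ whose critical point is a recurrent maximum. Let $J$ be the
second interval of its principal nest, and identify $P_1$ with $J$ by a multiple
of $\zeta$. Then $h_0=\psi_0\circ f$ on $J$ with $\psi_0$ affine and increasing.

Landing domains of $J$ with either orientation accumulate at $h_0(\partial J)$ from
inside $h_0(J)$. Choose $W_0',\dots,W_r'$ among them, with disjoint closures and the
same order and orientations as the $W_i$. There is a smooth increasing
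diffeomorphism $\psi$ which equals $\psi_0$ near $f(\partial P_1)$, maps $W_i$ onto
$W_i'$, and intertwines the landing maps.

Let $h=\psi\circ f$ on $J$ and $h=h_0$ elsewhere. The return maps of $h$ and $f$ to $J$
agree on all domains met by the critical orbit. So from $J$ on they have the same
principal nest, and Shen's theorem applies to $h$.
\end{proof}

\section{Inducing to a complex family}

A \emph{box map} is a holomorphic map $g\colon\bigcup U\to\D$, defined on countably
many Jordan discs $U$ with disjoint closures in $\D$, as follows. One \emph{central}
disc $U_0$ is a double cover of $\D$ branched at $0$. The others are mapped
conformally onto $\D$. These are the generalized quadratic-like maps of \cite{L1}.

\begin{prop}\label{box}
Let $a_0$ be Yoccoz. There are a disc $A\subset\mathbb C$ about $a_0$ and box maps
$g_t$, $t=(a,p)\in A\times\D$, real for real $t$, with the following properties.

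\noindent{\rm (a)} $g_t(0)=p$ and $U_0\subset\{|z|<1/2\}$.

\noindent{\rm (b)} The branches are holomorphic in $t$ and extend across their
boundaries. These boundaries move holomorphically, compatibly with $g_t$. Each $U$
stays in a compact subset of $\D$ independent of $t$.

\noindent{\rm (c)} There is a holomorphic $p_*\colon A\to\D$ such that, for real $a$,
the restriction of $g_{(a,p_*(a))}$ to $(-1,1)$ is the first return map of $f_a$ to a
piece containing $c$, in a coordinate proportional to $\zeta$.
\end{prop}

We prove this in Section 3.1. In Sections 3.2 and 3.3 we study the parameter
space $A\times\D$.

\subsection{Proof of Proposition \ref{box}}
Take $I\subset T$ from Lemma \ref{space}, with $\varepsilon$ small. Constants
multiplying $\varepsilon$ below depend only on $F$.

\smallskip\noindent\emph{Step 1: complex extension at $a_0$.}
Let $\phi_n$ be the inverse of a first landing onto $I$. Let $\phi_j$ be its first
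$j$ steps, $J_j=\phi_j(I)$ and $d_j=|\phi_j(c)-c|$. The $J_j$ are disjoint. By (P4) and
(P2), $|J_j|\le C\varepsilon\dist(J_j,\partial\hat J_j)$. Hence
$\sum|J_j|^2\le C\varepsilon$.

In the coordinate $E$, the function $v=|\phi_n'|^{-1/2}$ satisfies
$v''=-\frac12(S\phi_n)v$ on $T$. It is positive and concave, so $|v'/v|\le C/|T|$ on a
neighborhood $T'$ of $c$ of length comparable to $|T|$. Since
$\frac12S\phi_n\le-(v'/v)'$, we get $\int_{T'}\mathcal S\phi_n\le C/|T|$. On the other hand,
\[
\mathcal S\phi_n=\sum_{j=1}^n|\mathcal SF(\phi_j)|(\phi_j')^2,
\]
and $|\mathcal SF(x)|\ge(x-c)^{-2}$ near $c$. By (P2), $|\phi_j'|$ and $|\phi_j-c|$ vary
by bounded factors on $T'$. So the terms with small $d_j$ contribute at most
$C\varepsilon^2$ to $\sum_{j\ge1}(|J_j|/d_j)^2$, and the whole sum is at most $C\varepsilon$.

Put $e_j=\min\{1,F(c)-F(\phi_jc)\}$. If $d_j$ is small, $|J_{j-1}|/e_j$ is comparable to
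$|J_j|/d_j$. Otherwise it is comparable to $|J_{j-1}|$. Thus
\begin{equation}\label{sum}
\sum_j(|J_{j-1}|/e_j)^2\le C\varepsilon .
\end{equation}

We claim that $\phi_j$ is univalent on $\Delta=\{|x-c|<2|I|\}$, with
$|\phi_j'/\phi_j'(c)-1|\le1/2$. Suppose this holds for smaller indices. By
\eqref{sum} and Lemma \ref{elem}(b), the $j$-th step is univalent on a disc much larger
than $\phi_{j-1}(\Delta)$, and its Schwarzian derivative on $\phi_{j-1}(\Delta)$ is
$O(e_j^{-2})$. The chain rule and \eqref{sum} give $|S\phi_j|\le C\varepsilon/|I|^2$ on
$\Delta$. By (P2), $w=\phi_j''/\phi_j'$ satisfies $|w(c)|\le C\varepsilon/|I|$. The equation
$w'=S\phi_j+w^2/2$ gives the same kind of bound on $\Delta$, and the claim follows.

\smallskip\noindent\emph{Step 2: complex parameters.}
After a bounded number of steps, $\phi_j(\Delta)$ lies in a disc to which Lemma
\ref{persist} applies. So, on a slightly smaller $\Delta$, all these branches continue
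to complex $a$ near $a_0$. They are uniformly Lipschitz in $a$.

The endpoints of $I$ are noncritical preimages of $0$, so they continue
holomorphically. Write them as $\zeta=\pm\rho(a)$, and put
$V_a=\{|\zeta|<|\rho(a)|\}$. Call the images $W$ of $V_a$ under the branches
\emph{complex landing domains}. They lie within $C\varepsilon$ of $\R$.

Let $b$ be a point of $\{0,1\}\cup\partial I\cup f(\partial I)$, and $b(a)$ its continuation.
We claim that for $a$ near $a_0$ every $\overline W$ lies in a sector of angle $C\varepsilon$
about a horizontal ray from $b(a)$, on the same side as at $a_0$. The only
exception is $W=V_a$ with $b\in\partial I$.

At $a_0$ this follows from Step 1, because $b\notin\hat J$ for the real trace $J$ of
$W$. By the Lipschitz bound it persists for the domains outside any fixed
neighborhood of $b$. A domain very close to $b$ follows $b$ to the singular point.
So it has the form
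\[
\psi_a\bigl(\gamma_\pm(e^{(W'+m-a)/L})\bigr),
\]
where $W'$ is a complex landing domain, $m$ is very negative, and $\psi_a$ is a local
inverse branch sending the singular point to $b(a)$. The argument of the
exponential is $O(\varepsilon)$, and $\psi_a'$ is almost real. This proves the claim.

In particular the domains $W\ne V_a$ have closures disjoint from $\overline{V_a}$. All
domains lie in a thin lens over $(0,1)$, on which $F$ is single valued. If the
closures of two domains met, their first symbols would agree, and the closures of
their images would meet. Repeating this, we would reach $V_a$. So the closures are
pairwise disjoint.

\smallskip\noindent\emph{Step 3: a second parameter.}
Use the coordinate $z=\zeta/\rho(a)$ on $V_a$, and $u=(f_ac-y)/\rho(a)^2$ near the
critical value. Then $f_a$ reads $u=z^2$. Keep the domains $W$ whose real trace at $a_0$
meets $[0,1)$, and let $\psi_{W,a}\colon\D\to W$ be the inverse branches. One of them,
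$W_0$, contains $0$ and has diameter $O(\varepsilon)$. All lie in a thin sector pointing
left from $u=1$, and in $\operatorname{Re}u>-C\varepsilon$.

For $p\in\D$ put
\[
s=\psi_{W_0,a}(p),\qquad Q(z)=s+(1-s)z^2,\qquad
g_{(a,p)}=\psi_{W,a}^{-1}\circ Q\ \text{ on }Q^{-1}(W).
\]
The disc $Q(\D)$ has center $s=O(\varepsilon)$ and has $1$ on its boundary. So it contains
every $\overline W$. Now (a) and (b) are clear after shrinking $A$. For (c), put
$p_*(a)=\psi_{W_0,a}^{-1}(0)$. The landing branches of $I=P_N$ are determined by the pieces
of depth $\le N$, so they are the same for all real $a$ near $a_0$. \qed

\subsection{Cylinders}\label{cyl}
A \emph{puzzle piece} of generation $k$ is a component of $g^{-k}(\D)$. Puzzle pieces
are nested or disjoint and have disjoint boundaries. Landing domains, return domains
and the principal nest are defined as in Section 2, and (P4) remains true. We say
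that a puzzle piece \emph{moves} over a set of parameters if its boundary moves
holomorphically there, compatibly with $g_t$. Over a simply connected plane domain
such a motion extends to $\mathbb C$ \cite{Sl}.

Let the parameter space be $A\times\D$, a vertical disc $\{a\}\times\D$, or the graph of
$p_*$, which we identify with $A$. It is the \emph{cylinder} of generation $0$, and its
puzzle piece is $\D$. Suppose $D$ is a simply connected cylinder of generation $k$, with
puzzle piece $Y\ni p$. Over $D$ the critical value $p$ avoids all boundaries of generation
$\le k$. Lifting their motions, we see that the puzzle pieces of generation $k+1$ move
over $D$. For such a piece $Z\subset Y$, the components of $\{t\in D\colon p\in Z(t)\}$ are
the cylinders of generation $k+1$.

Until Section 3.3 the parameter space is one-dimensional. Call $D$ \emph{proper} if it is
a whole vertical disc, or is relatively compact in the cylinder of the previous
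generation. Then $\dist(p,\partial Y)\to0$ at $\partial D$. By Proposition \ref{box}(b),
each smaller puzzle piece stays at a positive distance from $\partial Y$. An \emph{inner
section} is a holomorphic function $z(t)\in Y(t)$ on $D$ with
$\inf\dist(z,\partial Y)>0$.

\begin{lemma}\label{degree}
{\rm (a)} Cylinders are simply connected.

\noindent{\rm (b)} In a proper cylinder the number of zeros of $p-z$ is positive, and is
the same for all inner sections $z$. We call it the degree.

\noindent{\rm (c)} Let $D$ have degree one. Each $Z\subset Y$ of the next generation has
exactly one cylinder in $D$. It is a Jordan disc, proper and of degree one.
\end{lemma}

\begin{proof}
Let $D$ be simply connected, and let $D'$ be a cylinder of $Z$ in $D$. Extend the motion
of $\partial Z$ to a motion $h_t$ of $\mathbb C$. Let $Z_*$ be the piece at the base point,
and put $\chi(t)=h_t^{-1}(p)$. Along a closed curve in $D$, the functions $p-z$ and
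$\chi-h_t^{-1}z$ have the same winding number, since $h_t$ can be deformed to the identity.

For a Jordan curve in $D'$ and $\xi\notin Z_*$, the winding number of $\chi-\xi$ is zero.
So the holomorphic function $p-h_t\xi$ has no zero inside the curve. This proves (a).

For a vertical disc (b) is Rouch\'e's theorem, and the degree is one. If $D'\Subset D$
and $z$ is an inner section, then $h_t^{-1}z$ stays in a closed topological disc
$K\subset Z_*$. Near $\partial D'$ the values of $\chi$ avoid $K$. So the number of zeros is the
winding number of $\chi$ about $K$ along a curve near $\partial D'$. It is positive, as we
see by taking $z=h_t(\chi(t_1))$ with $t_1\in D'$.

In (c), each $h_t\xi$ with $\xi\in\overline{Z_*}$ is an inner section for $D$. So $\chi$ is
a continuous bijection from the compact set $\chi^{-1}(\overline{Z_*})$ onto
$\overline{Z_*}$. This gives (c).
\end{proof}

\begin{lemma}[{\cite[Section 2]{ALS}}]\label{small}
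Let $D$ have degree one. Let $X\subset Y$ move over $D$, with
$\Mod(Y\setminus\overline X)\ge u$ throughout $D$ and $u$ large. Then
$\{t\colon p\in\overline X\}$ has hyperbolic diameter at most $Ce^{-2\pi u}$ in $D$, where $C$
is absolute.
\end{lemma}

\begin{proof}
Let $z_0(t)$ be the motion of a point of $\partial X$, and $t_0$ the zero of $p-z_0$. Let
$\beta\colon D\to\D$ be conformal with $\beta(t_0)=0$. Suppose $p\in\overline X$ at $t_1\ne t_0$,
and let $z_1(t)\in\overline X$ be the motion of that point. The modulus bound gives
$|z_1-z_0|\le Ce^{-2\pi u}\dist(z_0,\partial Y)$. So the holomorphic function
$\beta\,(z_1-z_0)/(p-z_0)$ is bounded by $Ce^{-2\pi u}$ at $\partial D$. At $t_1$ it equals
$\beta(t_1)$.
\end{proof}

\subsection{Leaves}\label{leaves}
We use Lyubich's theorem on the growth of moduli \cite[Theorem III]{L1}, in the
finite form in which it is applied in \cite{L2}. \emph{Let $g$ be a box map with
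$U_0\subset\{|z|<1/2\}$ whose principal nest is defined up to $V^{n+2}$. If the return to
$V^n$ is the $j$-th non-central one, then
$\Mod(V^{n+1}\setminus\overline{V^{n+2}})\ge Bj$, with $B>0$ absolute.}

Let $a_1\in A$ be a Yoccoz parameter. Let $Y_k\ni p$ be the puzzle pieces at
$(a_1,p_*(a_1))$. Take $V=V^{n+2}$ as in the theorem, and put $Y=g(V)$.

The landing domains of $V$ move over the cylinder of $Y$. Indeed, a landing domain
in $U_0\setminus V$ has its image disjoint from $Y$, and hence from $p$. By (P4) and
Lyubich's theorem, each landing domain $W\subset Y$ satisfies
\begin{equation}\label{mod}
\Mod(Y\setminus\overline W)\ge Bj\quad\text{throughout the cylinder of }Y.
\end{equation}

\begin{lemma}\label{leaf}
The cylinders $\mathcal D_k\subset A\times\D$ of the $Y_k$ shrink uniformly to the graph of a
holomorphic function $\ell\colon A\to\D$, called the leaf of $a_1$. Two leaves are equal or
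have disjoint graphs.
\end{lemma}

\begin{proof}
Suppose that $\mathcal D_k$ is simply connected and that its vertical fibers are cylinders
of degree one. Let $z(a,p)$ be the motion of a point of $\partial Y_{k+1}$. The equation
$p=z(a,p)$ has one simple solution in each fiber, so the solutions form a holomorphic
graph over $A$. By Lemma \ref{degree}(c), these graphs give a holomorphic motion of the
boundary of the fiber of $\mathcal D_{k+1}$. So $\mathcal D_{k+1}$ has the same properties
as $\mathcal D_k$.

By \eqref{mod} and Lemma \ref{small}, the diameters of the fibers tend to $0$ uniformly.
So the graphs above converge uniformly. Distinct cylinders of one generation are
disjoint, which gives the last claim.
\end{proof}

\section{Transversality}

\subsection{No persistent combinatorics}

\begin{prop}\label{isolated}
{\rm (a)} The singular parameters are countable. Near one at which $f^nc=0$, the function
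$a\mapsto f_a^nc$ is not constant.

\noindent{\rm (b)} The parameters with a cycle of multiplier $\pm1$ are countable.

\noindent{\rm (c)} The parameters with a given non-periodic itinerary form a discrete set.
\end{prop}

\begin{proof}
Fix the integers $m_j$ along an orbit. Since $F(x_j)=x_{j+1}+m_j-a$, the parameter is
bounded below, and $x_j$ stays away from $\{0,1\}$ while $a$ is bounded. In each case we
show that an accumulation point of the set in question is an interior point. The
accumulation points then form an open and closed subset of $\R$ which is bounded below.
So there are none.

(a) For fixed $n$ and $m_0,\dots,m_{n-1}$ the set is locally the zero set of an analytic
function.

(b) After doubling the period, the multiplier is $1$. Fix the period and the integers. At
an accumulation point there is a limit cycle with multiplier $1$. By (H2) its multiplicity is
at most $3$. The discriminant of the corresponding Weierstrass polynomial vanishes
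identically. A real quadratic or cubic polynomial with zero discriminant has a real
multiple root. So all nearby parameters have such a cycle.

(c) Let $a_0$ be an accumulation point. It is not singular. Its critical point is not
periodic, for otherwise all nearby itineraries would be periodic. So $a_0$ has the
given itinerary.

\emph{Case I: $a_0$ is non-recurrent.} By Lemma \ref{persist}, the inverse branches along the
orbit of $fc$ converge to a holomorphic function $y(a)$ near $a_0$. For real $a$, the point
$y(a)$ has the symbols which $fc$ has at $a_0$. By Lemma \ref{outside}(a), our set is
locally the zero set of $f_ac-y(a)$.

\emph{Case II: $a_0$ is Yoccoz.} Let $\ell$ be its leaf. The real trace of a puzzle piece keeps
its symbols under the motion. So, by induction on $k$, a real $a$ with the given itinerary
has $(a,p_*(a))\in\mathcal D_k$ for all $k$. Hence $p_*\equiv\ell$. Then for all real $a\in A$ the
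critical orbit stays in the same puzzle pieces, and the itinerary is constant.

\emph{Case III: $a_0$ is renormalizable.} Put $J=\bigcap P_N$, and let $q$ be the first return
time of $c$ to $J$. Then $J$ is a nondegenerate interval, $f^q\colon J\to J$ is unimodal, and one
endpoint $\beta$ is fixed. By Singer's theorem \cite{MS} there is no non-repelling cycle, since
the itinerary is not periodic. If $f^qc\in\partial J$, our set is locally given by the
analytic equation $f_a^{2q}c=\beta(a)$.

Otherwise $J$ persists. In the coordinate $\zeta$ we get an analytic family of even unimodal
maps. They are smoothly conjugate to maps with negative Schwarzian derivative, and hence
quasiquadratic in the sense of \cite{ALM}. Those with the given itinerary are topologically
conjugate \cite{MS}, so they lie in one hybrid class. Hybrid classes are analytic
submanifolds \cite[Theorem A]{ALM}. So $a_0$ is an interior point.
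\end{proof}

\begin{lemma}\label{dense}
The parameters with a hyperbolic attracting cycle are dense. There are uncountably many
Yoccoz parameters.
\end{lemma}

\begin{proof}
Suppose $f^nc=0$ at $a_*$. By Proposition \ref{isolated}(a), there are parameter intervals
accumulating at $a_*$ on which $f^{n+1}c$ runs over $(0,1)$. Each contains a parameter with
$f^{n+1}c=c$. Each also contains a singular parameter with
$f^{n+1}c\in\partial P_{n+1}\subset P_n$.

So on a parameter interval where $c$ is never periodic, there are no singular parameters
and the itinerary is constant. It is periodic by Proposition \ref{isolated}(c). Then $c$ is
attracted to a cycle, which is hyperbolic for all but countably many parameters.

The first paragraph also shows that the closure of the singular parameters is perfect. For
each $N$, it has an open dense subset on which the critical orbit returns to $P_N$ and comes
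within $1/N$ of the singularity. A renormalizable critical orbit stays away from the
singularity. So a generic point of this perfect set is Yoccoz.
\end{proof}

\subsection{Renormalizable and non-recurrent parameters}

\begin{lemma}\label{ren}
A parameter with a hyperbolic attracting cycle satisfies {\rm (I)}. Almost every
renormalizable parameter satisfies {\rm (I)} or {\rm (II)}.
\end{lemma}

\begin{proof}
Let $a$ be renormalizable, with $J,q$ as in Case III. We first show that almost every orbit
enters $J$. For large $N$, $I=P_{N+q}$ is the central return domain of $T=P_N$. Almost every
point lands in $I$, by Lemma \ref{outside}(d). A point of $I\setminus J$ reaches $T\setminus I$
under iteration of $f^q$, and almost surely lands in $I$ again.

By (P4), this landing extends onto $T$ from an interval in $T\setminus I$. That interval
contains no critical value of an iterate of $f^q|I$, since these lie in $J$. So we have an
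induced map on $I\setminus J$ whose iterates map their branches onto $I$ with bounded
distortion. At each step a definite proportion falls into $J$, as claimed.

By Singer's theorem a hyperbolic attracting cycle has $c$ in its immediate basin, so the
parameter is renormalizable. The cycle attracts almost every point of $J$ \cite{MS}, and (I)
follows.

By Proposition \ref{isolated}, only countably many renormalizable parameters have a neutral
cycle or have $f^qc\in\partial J$. Near any other we have an analytic family of quasiquadratic
maps. By Lemma \ref{dense} it contains a map with a hyperbolic attracting cycle. In such a
family almost every map has a hyperbolic attracting cycle or is Collet--Eckmann
\cite[Theorem A and the last remark of Section 3.1]{AM}. For the statistical properties in
(II), see \cite[Section 3.2]{AM} and \cite{KN}.
\end{proof}

\begin{lemma}\label{nonrec}
The non-recurrent parameters have measure zero.
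\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of nonsingular parameters for which $c$ never returns to $P_N$, and
let $a_0\in\mathcal N$. In the notation of Case I, $f_ac-y(a)$ has a zero of some finite order
$d$ at $a_0$. Let $\phi_{n,a}$ be the inverse branch from $f^{n+1}c$ to $fc$, given by Lemma
\ref{persist}. Let $\lambda_n(a)$ be its derivative at $\phi_{n,a}^{-1}(y(a))$, and put
$r_n=|\lambda_n(a_0)|^{1/d}\to0$.

The $\lambda_n$ are bounded and have no zeros. By Harnack's inequality,
$\lambda_n(a)/\lambda_n(a_0)\to1$ for $|a-a_0|\le r_n$. By Koebe's theorem, the functions
\[
\xi\mapsto\phi_{n,a}^{-1}(f_ac),\qquad a=a_0+r_n\xi,
\]
are defined on a fixed disc, and a subsequence has a nonconstant limit. For real $\xi$ they
equal $f_a^{n+1}c$ modulo $1$.

The points whose $f_{a_0}$-orbit enters $P_N$ form an open dense set. A compact subset of it
still enters $P_N$ for nearby parameters. So $a_0$ is not a density point of $\mathcal N$.
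\end{proof}

\subsection{Windows}
Let $A$ be as in Proposition \ref{box}. A \emph{window of modulus $\mu$} is a degree one
cylinder $D_0$ in the graph of $p_*$, meeting $\R$, together with a puzzle piece $V\ni0$. We
require that the puzzle piece of $D_0$ be a landing domain of $V$, and that every return domain
$U$ of $V$ satisfy $\Mod(V\setminus\overline U)\ge\mu$ throughout $D_0$.

\begin{prop}\label{windows}
All but countably many Yoccoz parameters in $A$ lie in arbitrarily small windows of
arbitrarily large modulus.
\end{prop}

\begin{proof}
Let $a_1$ have leaf $\ell_1$. By Proposition \ref{isolated}(c) and Case II of its proof,
$p_*-\ell_1$ has a zero of finite order $d$ at $a_1$. Let $a_2\ne a_1$ be a nearby Yoccoz
parameter, with leaf $\ell_2$. The function $w=\ell_2-\ell_1$ has no zeros, and $|w|<2$. So
\[
|w'(a_2)|\le C|w(a_2)|\ln(2/|w(a_2)|).
\]
Here $|w(a_2)|=|(p_*-\ell_1)(a_2)|$ is comparable to $|a_2-a_1|^d$, while $|(p_*-\ell_1)'(a_2)|$
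is comparable to $|a_2-a_1|^{d-1}$. Hence $p_*-\ell_2$ has a simple zero at $a_2$. So the
parameters with $d>1$ are countable.

Suppose $d=1$. Take a small disc $A'$ about $a_1$ on whose closure $p_*-\ell_1$ has no other
zero. By Lemma \ref{leaf}, the cylinders containing $a_1$ are eventually relatively compact in
$A'$, and are then proper. By Rouch\'e's theorem, $p_*$ meets each of the graphs in the proof of
that lemma exactly once over $A'$, once the generation is large. So these cylinders have degree one.

Take $V$ as in Section \ref{leaves}, and let $D_0$ be the cylinder of its landing domain
containing $p$. Since $g\colon V\to Y$ has degree two, \eqref{mod} shows that $D_0$ is a window of
modulus $Bj/2$.
\end{proof}

\section{Inducing to a large scale}

Fix a window $D_0$ of modulus $\mu$. Let $R$ be the first return map of $g$ to $V$. For real
parameters $V\cap\R$ is a piece $I=P_N$. Let $T(x)$ be the return time of $x$ under $f$. Put
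\[
x_n=R^n(0),\qquad t(n)=\sum_{i<n}T(x_i).
\]
By Proposition \ref{isolated}(a) and Lemma \ref{nonrec}, the $x_n$ are all defined for almost
every real parameter.

A \emph{piece of order $n$} is a component of $R^{-n}V$. Let $\tau(x)$ be the least $n\ge1$ such
that $R^n$ is univalent on the piece of order $n$ containing $x$. A piece of order $n$ is
\emph{bad} if $\tau>n$ on it. We write $\mathbb P(\,\cdot\mid D)$ for normalized length on the
interval $D\cap\R$. In this section we prove

\begin{prop}\label{exclusion}
If $\mu$ exceeds an absolute constant, then for at least half of $D_0\cap\R$ there is
$M=M(a)$ such that for all $n\ge1$:

\noindent{\rm (a)} the real traces of the bad pieces of order $n$ have total length at most
$M2^{-n}$;

\noindent{\rm (b)} $t(n)\le Mn$.
\end{prop}

\subsection{Combinatorial structure}
Put $n_0=1$, $n_k=n_{k-1}+\tau(x_{n_{k-1}})$ and $b_k=n_k-n_{k-1}-1$. The $n_k$ are the
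\emph{free times}. They are exactly the $n$ for which the pull-back of $V$ along
$x_1,\dots,x_n$ is univalent. A parameter is \emph{$k$-good} if
\[
b_1+\dots+b_i\le i/10\quad\text{for all }i\le k .
\]
It is \emph{good} if it is $k$-good for all $k$.

Let $D_k$ be the cylinder of the pull-back of $V$ along the orbit from $p$ to $x_{n_k}$. It has
degree one by Lemma \ref{degree}(c), and its puzzle piece is mapped univalently onto $V$. On
$D_k$ the point $x_1$ avoids the boundaries of pieces of order less than $n_k$. So the pieces
of order at most $n_k$ move over $D_k$.

\begin{lemma}\label{bad}
Let $D_k$ be $k$-good and $n\le n_k$. There are at most $4^n$ bad pieces $X$ of order $n$, and
each has $\Mod(V\setminus\overline X)\ge\mu n/3$ throughout $D_k$. The sequence of return domains
visited by $X$ is a concatenation of initial segments of the sequence visited by $0$.
\end{lemma}

\begin{proof}
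Let $V=X_0\supset\dots\supset X_n=X$ be the pieces of orders $0,\dots,n$. For $i\ge1$ let
$j(i)<i$ be least with $0\in R^{j(i)}X_i$. From time $j(i)$ to time $i$ the piece $X$ follows the
critical orbit. Applying this to $i=n,j(n),j(j(n)),\dots$ gives the last claim. So there are at
most $2^n$ sequences, and each is realized by at most $2^n$ pieces.

The map $R^i|X_i$ has degree two exactly when $i-j(i)$ is a free time. The function $j(i)$ is
nondecreasing. Let $0=j_1<\dots<j_r$ be its values, let $e_s$ be the last $i$ with $j(i)=j_s$,
and put $l_s=e_s-j_s$. Then $j_{s+1}\le e_s$. For $j_{s+1}<i\le e_s$ both $R^{j_s}X_i$ and
$R^{j_{s+1}}X_i$ contain $0$, so $i-j_s$ is not free.

By goodness, at most $l/10$ of the times $1,\dots,l$ are not free when $l\le n_k$. Hence
$e_s-j_{s+1}\le l_s/10$, and
\[
\sum_sl_s=n+\sum_{s<r}(e_s-j_{s+1})\le n+\tfrac1{10}\sum_sl_s .
\]
So $R^i|X_i$ has degree more than two for at most $\sum l_s/10\le n/9$ values of $i$. For every
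other $i<n$ we have $\Mod(X_i\setminus\overline{X_{i+1}})\ge\mu/2$. Gr\"otzsch's inequality
finishes the proof.
\end{proof}

\subsection{Exponential tails}
By Koebe's theorem, a subset of $D_k$ of small hyperbolic diameter $\eta$ has probability
$O(\eta)$. Pull the bad pieces back to the puzzle piece of $D_k$, and apply Lemmas \ref{bad} and
\ref{small}. For $k$-good $D_k$, $1\le n\le n_k$ and large $\mu$ we get
\begin{equation}\label{tail}
\mathbb P(b_{k+1}\ge n\mid D_k)\le C4^ne^{-2\pi\mu n/3}\le e^{-\mu n}.
\end{equation}

Put $b_{k+1}'=\min\{b_{k+1},n_k\}$. By \eqref{tail}, the mean of $e^{\mu b'_{k+1}/2}$ on a $k$-good
cylinder is at most $2$. Since $n_{k-1}\ge k$, a parameter which is $(k-1)$-good but not $k$-good
has $b_1'+\dots+b_k'>k/10$. So these parameters have probability at most $2^ke^{-\mu k/20}$ in
$D_0$. For large $\mu$ the sum over $k\geq1$ is less than $1/2$. Thus at least half of the window
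is good. Good parameters satisfy (a), by Lemma \ref{bad}.

\subsection{Return times}
It remains to prove (b) for almost every good parameter. Between two free times all returns but
the last copy earlier ones. To measure the last, put
\[
T_b^*=\max_{0\le i\le b}T(x_i),\qquad u_k=\max\{0,\,T(x_{n_k-1})-T^*_{b_k}\}.
\]

\begin{lemma}\label{excess}
Fix $D_1$. There are $C,\theta$ such that for $k\ge2$, every $k$-good $D_k\subset D_1$ and every
$u\ge0$,
\[
\mathbb P\bigl((k+1)\text{-good and }u_{k+1}>u\mid D_k\bigr)\le C\theta^u .
\]
\end{lemma}

We first deduce (b). The lemma bounds an exponential moment of each $u_k$, conditionally on the
past. By the Borel--Cantelli lemma, almost every good parameter has
$u_1+\dots+u_k\le M_0k$ for some $M_0$ and all $k$.

Put $M=2(t(1)+M_0)$, and suppose $t(j)\le Mj$ for $j<n$, where $n_{k-1}<n\le n_k$. For $i\le k$,
Lemma \ref{bad} shows that the first $b_i$ returns after $n_{i-1}$ take time at most $Mb_i$. The
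next takes at most $t(b_i+1)+u_i\le t(1)+2Mb_i+u_i$. As $n\ge k+1$,
\[
t(n)\le(k+1)t(1)+3Mk/10+M_0k\le Mn .
\]
This proves Proposition \ref{exclusion}, given the lemma.

\begin{proof}[Proof of Lemma \ref{excess}]
We need only consider $b=b_{k+1}\le(k+1)/10$, so that $b+1\le n_{k-1}$. The pieces of order at
most $n_{k-1}$ move over $D_{k-1}$. By Lemma \ref{small}, $D_k$ has small hyperbolic diameter in
$D_{k-1}$. Base the motion at a real nonsingular $a_1\in D_k$, and let $H_a$ be its Bers--Royden
extension \cite{BR}. It is defined near $\overline{D_k}$, is real for real $a$, and has dilatation
bounded by an absolute constant.

Since $D_k$ has degree one, $\chi(a)=H_a^{-1}(x_{n_k}(a))$ is a homeomorphism from $D_k$ onto
$V(a_1)$. It is quasiconformal with the same bound \cite[Corollary 2.1]{L2}. The boundary of
$V(a_1)$ is smooth, uniformly for $a_1\in D_1$. So by Lemma \ref{outside}(c), the pieces of depth
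$N+1$ in $I$ have bounded hyperbolic diameter in $V(a_1)$. Hence $\chi^{-1}$ is uniformly
quasisymmetric on each of them.

Now work with $f=f_{a_1}$. Let $X$ be the real trace of a bad piece of order $b$, or $X=I$ if
$b=0$. Up to a countable set, $\{y\in I\colon T(y)>T_b^*\}$ is a union of pieces of depth
$N+T_b^*$. They contain none of $x_0,\dots,x_b$, and therefore no critical value of $R^b|X$. So
$f^{T_b^*}\circ R^b$ maps their pull-backs in $X$ diffeomorphically onto pieces of depth $N$.

Subdivide these pull-backs according to the pieces of depth $N+1$ in the image. On each part the
distortion is bounded, by (P2). Apply Lemma \ref{outside}(d), with $h$ the inverse branch followed by
$\chi^{-1}$. We obtain
\[
|\chi^{-1}\{x\in X\colon T(R^bx)>T_b^*+u\}|\le C\theta^u|\chi^{-1}(X)| .
\]
Sum over $X$ and $b$, using \eqref{tail}.
\end{proof}

\section{Induced Markov map on $S^1$}

Let $r(x)$ be the least $n$ such that $Z_n(x)$ is full.

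\begin{prop}\label{markov}
For a parameter as in Proposition \ref{exclusion}, $|\{r>n\}|\le C\theta^n$, and {\rm (III)} holds.
\end{prop}

\subsection{Exponential tails}
Let $\sigma(x)$ be the least $n\ge1$ such that $f^n$ is a diffeomorphism on $Z_{n+N}(x)$. Outside
$P_{N+1}$ we have $\sigma=1$.

Suppose $\sigma(x)>n$. Then $f^jx\in P_{n-j+N}$ for some $j<n$. So between times $j$ and $n$ the
orbit of $x$ visits $I$ in the same pattern as the critical orbit. By Proposition
\ref{exclusion}(b), it makes at least $(n-j)/M$ visits in $[j,n)$. Repeating this with $j$ in place
of $n$, we find at least $n/M$ visits in $[0,n)$. Thus $x$ lies in a bad piece of order
$\lceil n/M\rceil-1$, and Proposition \ref{exclusion}(a) gives
\begin{equation}\label{sigma}
|\{\sigma>n\}|\le C\theta^n .
\end{equation}

Put $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+\sigma\circ f^{\sigma_i}$. The pieces $Z_{\sigma_i+N+1}(x)$
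form a sequence of finer and finer partitions. By (P2), $f^{\sigma_i}$ maps each of them with bounded
distortion onto a piece of depth $N+1$.

By \eqref{sigma}, $\sigma_{i+1}-\sigma_i$ has a bounded exponential moment on each element of the
$i$-th partition. So $|\{\sigma_i>Ci\}|\le C\theta^i$. By Lemma \ref{outside}(c), a definite
proportion of each element is a full piece of depth $\sigma_i+N+2$. That piece is a union of elements
of the next partition. So $|\{r>\sigma_i+N+2\}|\le\theta^i$. These two estimates give the tail bound
for $r$.

\subsection{Statistical properties}
The map $\hat f=f^r$ sends each of its branches onto $(0,1)$. Its inverse branches map $(-1,2)$ into
$(0,1)$. By (P1) and (P3) they contract the Poincar\'e metric of $(-1,2)$ uniformly. By (P2), for
$x,y$ in one branch and $i\le r$,
\[
\Bigl|\frac{\hat f'x}{\hat f'y}-1\Bigr|\le C|\hat fx-\hat fy|,\qquad
|f^ix-f^iy|\le C|\hat fx-\hat fy| .
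\]
Near the singularity $r=1$, so the return times have greatest common divisor $1$. Young's theorems
\cite{Y} now give an ergodic absolutely continuous measure $\nu$, exponential decay of correlations
and the Central Limit Theorem. The density of $\nu$ is bounded below, since the base of the tower is
the whole circle.

For the variance we follow \cite{T}. If $\varphi$ is H\"older with zero mean and zero variance, then
$\varphi=\psi\circ f-\psi$ for a measurable $\psi$. So
$\sum_{i<r}\varphi\circ f^i=\psi\circ\hat f-\psi$. Read on the image of a branch, this sum has H\"older
constant $O(r)$, which is integrable. By the regularity theorem for coboundaries of Gibbs--Markov maps
\cite{G}, $\psi$ has a uniformly continuous version on $(0,1)$.

As $x\to0^+$, $\psi(fx)=\varphi(x)+\psi(x)$ has a limit, while $fx$ takes every value infinitely
often. Hence $\psi$ is constant and $\varphi\equiv0$. This proves Proposition \ref{markov}. \qed

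\subsection{Proof of Theorem A}
Singular and non-recurrent parameters have measure zero, by Proposition \ref{isolated}(a) and Lemma
\ref{nonrec}. Renormalizable parameters are covered by Lemma \ref{ren}.

Countably many discs $A$ from Proposition \ref{box} cover the Yoccoz parameters. By Propositions
\ref{windows}, \ref{exclusion} and \ref{markov}, all but countably many Yoccoz parameters lie in
arbitrarily short intervals of which at least half satisfies (III). By the Lebesgue density theorem,
almost every Yoccoz parameter satisfies (III). \qed

\subsection{Proof of Theorem B}
Having a hyperbolic attracting cycle is an open condition. It is dense by Lemma \ref{dense}, and it
implies (I) by Lemma \ref{ren}. There are uncountably many Yoccoz parameters, so by Proposition
\ref{windows} there is a window of large modulus. At least half of it satisfies (III). \qed

\end{document}
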